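\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}

\title{Equivalences of biprojective functions by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G\"olo\u{g}lu and K\"olsch (Comb. Theory \textbf{5}(3), 2025) showed that, under a condition on a centralizer, two equivalent biprojective functions are equivalent via a semilinear map. Their proof uses Sylow theory, and the centralizer condition has so far been checked one family at a time. We derive the theorem from a single orbit count, modelled on Witt's proof that finite division rings are commutative. We then show by a dimension count that the centralizer condition holds for every almost perfect nonlinear (APN) function covered by the theorem, so it never has to be checked. Finally, we give a short proof that the family found by G\"olo\u{g}lu and K\"olsch is APN, and we determine its exact number of equivalence classes.
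\end{abstract}

\section{Introduction}

Almost perfect nonlinear (APN) functions are the vectorial Boolean functions with the best possible resistance to differential cryptanalysis. Once a family of them is found, one wants to know which members are new and how many are inequivalent. Many quadratic families on $\F_{2^m}\times\F_{2^m}$ are biprojective in the sense of G\"olo\u{g}lu~\cite{G}. Kaspers and Zhou~\cite{KZ1,KZ2} classified two of these families by computing with linearized polynomials. G\"olo\u{g}lu and K\"olsch then found a general result~\cite[Theorem~4.8]{GK}: the search for an equivalence between biprojective functions can be restricted to semilinear maps. This is the main theorem of~\cite{GK}, on which its enumeration and inequivalence results rest. We give a simpler proof of it in full generality (Theorem~\ref{thm:main}).

The proof in~\cite{GK} builds on work of Yoshiara~\cite{Y2} and Dempwolff~\cite{D} on power functions. It takes a primitive prime divisor $p$ of $2^m-1$ and finds the Sylow $p$-subgroups of $\GL(4m,2)$. From this it identifies a Sylow subgroup of the automorphism group, applies Sylow's conjugacy theorem, and invokes a description of a normalizer from~\cite{GKs}. The theorem has a hypothesis, Condition~(C), which is verified by a separate computation for each family in~\cite[Appendix~A]{GK}. Further such verifications appear in the work of K\"olsch~\cite{K} and Calderini~\cite{C}. A different approach, through derivations of the polar map, was used by Ma, Liu and Huang~\cite{MLH} for one triprojective family. It shows that all equivalences in that family are semilinear, which is false in our setting (Remark~\ref{rem:notall}).

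Our proof uses neither Sylow's theorems nor normalizers. Modulo $p(2^m-1)$, the number of all equivalences from $F$ to $G$ equals the number of semilinear ones, because two fields intersect in a field. There are as many equivalences from $F$ to $G$ as from $F$ to itself, and for $G=F$ the residue is not zero. So a semilinear equivalence exists. We also replace the family-by-family computations by one argument: an APN function violating Condition~(C) would yield $3m$ independent elements in a space of dimension at most $2m$ (Proposition~\ref{prop:apn}).

The orbit count imitates Witt's proof of Wedderburn's theorem~\cite{W}, and it is related to the classical double coset proof of Sylow's theorems. The use of scalar automorphisms together with a primitive prime comes from~\cite{Y2,D,GK}. The comparison of exponents in Lemma~\ref{lem:shape} is the last step of the proof in~\cite{GK}, which we carry out in detail.

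Section~\ref{sec:pre} fixes the notation, and Section~\ref{sec:count} contains the whole proof of the theorem. In Section~\ref{sec:C} we remove Condition~(C) for APN functions. Section~\ref{sec:F4} is an application to the family $\mathcal F_4$ of~\cite{GK}. The only results we quote are Zsigmondy's theorem and, for statements on CCZ-equivalence, a theorem of Yoshiara.

\section{Preliminaries}\label{sec:pre}

Let $K=\F_{2^m}$ and $V=K^2$. The word \emph{linear} means $\F_2$-linear. We identify $a\in K$ with the map $v\mapsto av$ on $V$. A linear bijection $M$ of $V$ is \textbf{semilinear of degree $2^t$} if $Ma=a^{2^t}M$ for all $a\in K$. Equivalently,
\[
M(x,y)=(c_1x^{2^t}+c_2y^{2^t},\;c_3x^{2^t}+c_4y^{2^t})\qquad\text{with } c_i\in K.
\]
Exponents of the Frobenius map, and congruences between them, are taken modulo $m$.

\subsection{Biprojective polynomials}

For $q=2^k$, a \textbf{$q$-biprojective polynomial} has the form
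\[
ax^{q+1}+bx^qy+cxy^q+dy^{q+1},\qquad a,b,c,d\in K.
\]
A map $F=(f_1,f_2)\colon V\to V$ is \textbf{$(q,r)$-biprojective} if $f_1$ is $q$-biprojective and $f_2$ is $r$-biprojective. Then $F(av)=\Delta_aF(v)$, where $\Delta_a=\diag(a^{q+1},a^{r+1})$. The map
\[
\beta(u,v)=F(u+v)+F(u)+F(v)
\]
is bilinear. The function $F$ is \textbf{APN} if $\beta(u,\cdot)$ has kernel $\{0,u\}$ for every $u\ne0$.

Every function $h\colon V\to K$ is given by a unique polynomial of degree less than $2^m$ in each of $x$ and $y$. Let $h^*$ be obtained from it by deleting the linear terms, that is, the terms in $x^{2^i}$ and $y^{2^i}$. The map $h\mapsto h^*$ is $K$-linear and commutes with squaring. A nonlinear monomial $x^{2^i}x^{2^j}$, $x^{2^i}y^{2^j}$ or $y^{2^i}y^{2^j}$ determines the unordered pair $\{i,j\}$ of elements of $\Z/m\Z$, which we call its \textbf{type}. If $f$ is $2^k$-biprojective, then all terms of $(f^*)^{2^i}$ have type $\{i,i+k\}$. If moreover $k\not\equiv0$, then $f^*=f$.

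\subsection{Equivalence}

An \textbf{EL-equivalence} from $F$ to $G$ is a triple $(M,L,N)$ of linear maps of $V$ such that $M$ and $L$ are invertible and
\begin{equation}\label{eq:EL}
G\circ M=L\circ F+N.
\end{equation}
We identify the triple with the map $(v,w)\mapsto(Mv,Lw+Nv)$, which takes the graph of $F$ to the graph of $G$. Equivalences can thus be composed and inverted. Those from $F$ to itself are the \textbf{automorphisms} of $F$.

\begin{notation}
Let $m>2$, $m\neq6$, and let $F$ and $G$ be biprojective.
\begin{itemize}
\item $p$ is a prime modulo which $2$ has order $m$. It exists by Zsigmondy's theorem~\cite{Z}. Since $m\mid p-1$, we have $p>m$.
\item $P$ is the group of elements of $p$-power order in $K^\times$. No element of $P\setminus\{1\}$ lies in a proper subfield of $K$.
\item $Z_F$ is the group of the automorphisms $z_a=(a,\Delta_a,0)$ of $F$, where $a\in K^\times$.
\item $C_F$ is the group of automorphisms of $F$ that commute with $z_a$ for all $a\in P$.
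\item $\E(F,G)$ is the set of maps $M$ that occur in an EL-equivalence $(M,L,N)$ from $F$ to $G$.
\item $\Lambda_F$ is the group of $K$-linear elements of $\E(F,F)$. It contains $K^\times$.
\end{itemize}
\end{notation}

The centralizer condition of~\cite{GK} reads
\begin{equation}\tag{C}\label{eq:C}
p\nmid[C_F:Z_F].
\end{equation}

\section{A counting technique to determine equivalence}\label{sec:count}

\subsection{The orbit count}

\begin{lemma}\label{lem:count}
Let $F$ and $G$ be biprojective. The number of elements of $\E(F,G)$ that are not semilinear is divisible by $p(2^m-1)$.
\end{lemma}

\begin{proof}
Composing with $Z_G$ and $Z_F$ shows that $K^\times\times K^\times$ acts on $\E(F,G)$ by $M\mapsto aMb^{-1}$. This action preserves semilinearity. The stabilizer of $M$ consists of the pairs with $b=M^{-1}aM$, so it is in bijection with the nonzero elements of
\[
K\cap M^{-1}KM.
\]
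This intersection is a subfield of $K$, say of order $2^d$. If $d=m$, then conjugation by $M$ is an automorphism of $K$, so $M$ is semilinear. Otherwise $p\nmid 2^d-1$, and the orbit length $(2^m-1)^2/(2^d-1)$ is a multiple of $p(2^m-1)$.
\end{proof}

\begin{proposition}\label{prop:semi}
Let $F$ and $G$ be EL-equivalent biprojective functions, and suppose that $p\nmid[\Lambda_F:K^\times]$. Then $\E(F,G)$ contains a semilinear map.
\end{proposition}

\begin{proof}
Let $s(F,G)$ be the number of semilinear maps in $\E(F,G)$. Composition with a fixed equivalence is a bijection from $\E(F,F)$ to $\E(F,G)$. So Lemma~\ref{lem:count} gives
\[
s(F,G)\equiv|\E(F,G)|=|\E(F,F)|\equiv s(F,F)\pmod{p(2^m-1)}.
\]
The semilinear maps in $\E(F,F)$ form a group, which maps to $\Gal(K/\F_2)$ with kernel $\Lambda_F$. Hence $s(F,F)=e\,[\Lambda_F:K^\times]\,(2^m-1)$ with $1\le e\le m<p$. This is not divisible by $p(2^m-1)$, so $s(F,G)\neq0$.
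\end{proof}

\subsection{The equivalence theorem}

It remains to read off $L$ and $N$, and to express (C) in terms of $\Lambda_F$. In this subsection $F=(f_1,f_2)$ is $(2^{k_1},2^{l_1})$-biprojective, $G=(g_1,g_2)$ is $(2^{k_2},2^{l_2})$-biprojective, and
\begin{equation}\label{eq:exp}
k_1,l_1\not\equiv m/2,\qquad k_1\not\equiv\pm l_1 .
\end{equation}
These conditions say that the $2m$ types $\{i,i+k_1\}$ and $\{i,i+l_1\}$, for $i\in\Z/m\Z$, are pairwise distinct.

\begin{lemma}\label{lem:shape}
Suppose that $f_1^*,f_2^*\ne0$. Let $(M,L,N)$ be an EL-equivalence from $F$ to $G$ with $M$ semilinear of degree $2^t$. Then there are $d_1,d_2\in K^\times$ such that either
\begin{enumerate}[(i)]
\item $L(w_1,w_2)=(d_1w_1^{2^i},\,d_2w_2^{2^j})$, with $k_1\equiv\pm k_2$ and $l_1\equiv\pm l_2$, or
\item $L(w_1,w_2)=(d_2w_2^{2^j},\,d_1w_1^{2^i})$, with $k_1\equiv\pm l_2$ and $l_1\equiv\pm k_2$.
\end{enumerate}
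Here $i\equiv t$ or $i\equiv t-k_1$, according as the congruence for $k_1$ holds with the plus or the minus sign. In the same way, $j\equiv t$ or $j\equiv t-l_1$. If $k_1,l_1\not\equiv0$, then $N=0$.
\end{lemma}

\begin{proof}
Write the first coordinate of $L$ as $\sum_i c_iw_1^{2^i}+\sum_i c_i'w_2^{2^i}$. By~\eqref{eq:EL},
\[
(g_1\circ M)^*=\sum_i c_i(f_1^*)^{2^i}+\sum_i c_i'(f_2^*)^{2^i}.
\]
The function $g_1\circ M$ is the $2^t$-th power of a $2^{k_2}$-biprojective polynomial, so only the type $\{t,t+k_2\}$ can occur on the left. The $2m$ powers on the right are nonzero and have distinct types. Hence at most one of the $2m$ coefficients is nonzero, and exactly one is, because $L$ is invertible.

If this coefficient is $c_i$, then $\{i,i+k_1\}=\{t,t+k_2\}$. So either $i\equiv t$ and $k_1\equiv k_2$, or $i\equiv t-k_1$ and $k_1\equiv-k_2$. (Both signs hold only if $k_1\equiv0$, and then the two values of $i$ agree.) If the coefficient is some $c_j'$, the same holds with $j,l_1$ in place of $i,k_1$. The second coordinate of $L$ is treated in the same way, and by invertibility it involves the other variable. This gives (i) or (ii).

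If $k_1,l_1\not\equiv0$, then also $k_2,l_2\not\equiv0$. Neither $G\circ M$ nor $L\circ F$ then has linear terms, so $N=0$.
\end{proof}

\begin{lemma}\label{lem:C}
Condition~\eqref{eq:C} holds if and only if $f_1^*,f_2^*\neq0$ and $p\nmid[\Lambda_F:K^\times]$.
\end{lemma}

\begin{proof}
If $f_1^*=0$, then $f_1$ is linear. The maps
\[
(v,w_1,w_2)\mapsto(v,\;cw_1+(1+c)f_1(v),\;w_2),\qquad c\in P,
\]
then form a group of automorphisms of $F$ that commutes with $Z_F$ and meets it trivially. So \eqref{eq:C} fails, and likewise if $f_2^*=0$.

Now let $f_1^*,f_2^*\ne0$, and let $(M,L,N)$ be an automorphism of $F$. If it lies in $C_F$, then $M$ commutes with $\F_2[P]=K$, so $M\in\Lambda_F$. Conversely, let $M\in\Lambda_F$. Lemma~\ref{lem:shape} with $G=F$ and $t=0$ gives $L=\diag(d_1,d_2)$, where $d_i$ is determined by $(f_i\circ M)^*=d_if_i^*$. Then $N=F\circ M+L\circ F$ is also determined by $M$, and $N(av)=\Delta_aN(v)$. So the automorphism commutes with $Z_F$. Therefore $(M,L,N)\mapsto M$ is an isomorphism from $C_F$ to $\Lambda_F$, and it takes $Z_F$ to $K^\times$.
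\end{proof}

\begin{theorem}[{\cite[Theorem~4.8]{GK}}]\label{thm:main}
Let $m>2$ and $m\ne6$. Let $F$ be $(2^{k_1},2^{l_1})$-biprojective and $G$ be $(2^{k_2},2^{l_2})$-biprojective, and suppose that $F$ satisfies \eqref{eq:exp} and~\eqref{eq:C}. Then $F$ and $G$ are EL-equivalent if and only if there is an EL-equivalence $(M,L,N)$ from $F$ to $G$ in which $M$ is semilinear and $L$ and the exponents are as in (i) or (ii) of Lemma~\ref{lem:shape}. If $k_1,l_1\not\equiv0$, then $N=0$ in this equivalence.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:C}, we have $f_1^*,f_2^*\ne0$ and $p\nmid[\Lambda_F:K^\times]$. If $F$ and $G$ are EL-equivalent, then Proposition~\ref{prop:semi} provides an equivalence with $M$ semilinear, and Lemma~\ref{lem:shape} gives its form. The converse is trivial.
\end{proof}

\begin{remark}
For a minus sign, \cite{GK} prints the degree of the block of $L$ as $2^{m-t}$. This is a slip for $2^{t-k_1}$, respectively $2^{t-l_1}$, which Lemma~\ref{lem:shape} shows to be forced. If $m$ is even and $k_1$ is odd, for example, then no $t$ satisfies $m-t\equiv t-k_1$. The assertion there that the blocks of $L$ have the same degree as those of $M$ applies to the plus sign.
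\end{remark}

\begin{remark}\label{rem:notall}
Under the hypotheses of the theorem, not every equivalence need be semilinear. Let $m\ge7$ and $F=(x^2y+xy^2,\,x^5)$. The group $\Lambda_F$ is generated by $K^\times$ and $(x,y)\mapsto(x,x+y)$, so \eqref{eq:C} holds. However, $(x,y)\mapsto(x,y+x^2)$ also belongs to $\E(F,F)$.
\end{remark}

\section{The centralizer condition for APN functions}\label{sec:C}

In this section the exponents are arbitrary, and we do not assume \eqref{eq:exp}.

\begin{proposition}\label{prop:apn}
Let $m>2$, $m\ne6$, and let $F=(f_1,f_2)$ be a biprojective APN function. Then $f_1^*,f_2^*\ne0$ and $p\nmid[\Lambda_F:K^\times]$.
\end{proposition}

\begin{proof}
If some $f_j$ were linear, then $\beta(u,\cdot)$ would take at most $2^m$ values, and its kernel would have at least $2^m>2$ elements.

Suppose that $p\mid[\Lambda_F:K^\times]$. By Cauchy's theorem, $\Lambda_F$ contains a non-scalar matrix of $p$-power order. Its order is odd, so it is diagonalizable over $\F_{2^{2m}}$. Its eigenvalues lie in $P$, because $p\nmid2^m+1$. A $K$-linear change of variables keeps $F$ biprojective and APN, so we may assume that the matrix is diagonal. Since $K^\times\le\Lambda_F$, it follows that $\Lambda_F$ contains $\diag(\rho,1)$ and $\diag(1,\rho)$ for some $\rho\in P\setminus\{1\}$.

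Let $S$ be the $K$-span of the $2m$ polynomials $(f_j^*)^{2^i}$. It is closed under squaring. By~\eqref{eq:EL}, it is also closed under the substitutions $x\mapsto\rho x$ and $y\mapsto\rho y$. Each monomial $x^ay^b$ is a common eigenvector of these substitutions, with \emph{weight} $(\rho^a,\rho^b)$. Hence $S$ is the direct sum of its weight spaces, and the weight of each monomial of $f_1^*$ or $f_2^*$ occurs in $S$. If a weight other than $(1,1)$ occurs, then so do its $m$ distinct images under repeated squaring. We exhibit three such weights.
\begin{itemize}
\item Since $\beta((1,0),(0,1))\ne0$, some $f_j^*$ contains a monomial involving both $x$ and $y$. Both entries of its weight differ from $1$.
\item Some $f_j^*$ contains a monomial $x^{2^h+1}$ with $2h\not\equiv0$. Otherwise $F(x,0)$ would be linear on $K$ (for odd $m$) or on the subfield of order $2^{m/2}\geq4$ (for even $m$), and $F$ would not be APN. As $p\nmid2^{2h}-1$, the weight of this monomial is $(\lambda,1)$ with $\lambda\neq1$.
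\item By symmetry, a weight $(1,\mu)$ with $\mu\ne1$ occurs.
\end{itemize}
Squaring does not change which entries of a weight equal $1$. So $\dim S\ge3m$, a contradiction.
\end{proof}

Recall that two functions are CCZ-equivalent if an affine permutation of $V\times V$ takes one graph to the other. Two quadratic APN functions that vanish at $0$ are CCZ-equivalent if and only if they are EL-equivalent. This is Yoshiara's theorem~\cite[Theorem~1]{Y1}, combined with~\cite[Proposition~2.2]{KZ2}. Propositions~\ref{prop:semi} and~\ref{prop:apn} and Lemma~\ref{lem:C} now give the following.

\begin{corollary}\label{cor:apn}
Let $m>2$ and $m\ne6$. If two biprojective APN functions $F$ and $G$ are CCZ-equivalent, then there is an EL-equivalence $(M,L,N)$ between them with $M$ semilinear. Every biprojective APN function satisfying \eqref{eq:exp} also satisfies~\eqref{eq:C}.
\end{corollary}

Thus the verifications of \eqref{eq:C} in \cite[Appendix~A]{GK}, \cite[Section~3]{K} and \cite[Lemma~5.3]{C} are no longer needed.

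\section{The family $\mathcal F_4$}\label{sec:F4}

\begin{notation}
\begin{itemize}
\item $m\equiv2\pmod4$, $Q=2^{m/2}$, $K_0=\F_Q$ and $\bar z=z^Q$.
\item $q=2^k$ with $\gcd(k,m)=1$, and $r=qQ$.
\item $B\in K^\times$ is a non-cube, and $a\in K_0^\times$ is such that $J=a^{q+1}/B^{q+r}\in K_0^\times$ differs from $1$.
\item The family $\mathcal F_4$ consists of the functions
\[
F_{k,B,a}(x,y)=\bigl(x^{q+1}+By^{q+1},\;x^ry+(a/B)xy^r\bigr).
\]
\end{itemize}
\end{notation}

Since $k$ and $m/2$ are odd, $3$ divides $q+1$, $r-1$ and $Q+1$. In particular, all elements of $K_0^\times=(K^\times)^{Q+1}$ are cubes in $K$. Also $\gcd(q+1,2^m-1)=3$ and $\gcd(q+1,Q-1)=\gcd(q-1,2^m-1)=1$.

\subsection{The APN property}

\begin{theorem}[{\cite[Theorem~3.3]{GK}}]\label{thm:F4}
The function $F_{k,B,a}$ is APN.
\end{theorem}

\begin{proof}
By homogeneity, it suffices to consider the directions $(1,0)$, $(0,1)$ and $(u,1)$ with $u\neq0$. For $(1,0)$, the kernel is given by $x^q=x$ and $y=(a/B)y^r$. So $x\in\F_2$, and $y=0$ because $a/B$ is a non-cube. The direction $(0,1)$ is similar.

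The equation $\beta((u,1),(ux,y))=0$ reads
\[
y^q+y=\alpha s,\qquad x+y^r=\delta t,
\]
where $s=x^q+x$ and $t=x^r+y$, and where $\alpha=u^{q+1}/B$ and $\delta=Bu^{r-1}/a$ are non-cubes. Put $\nu=\alpha\delta=u^{q+r}/a\in K_0$. Then $\delta=\bar\alpha\nu/(\alpha\bar\alpha)\in\bar\alpha K_0$. For $w=x+\bar y$, the two equations give
\[
w=s+\bar t=\bar\alpha\bar s+\delta t,\qquad w^r=t+\alpha s=\bar s+\bar\delta\bar t .
\]
Consequently
\begin{equation}\label{eq:key}
(\bar\alpha+\delta)w^r=\bar\alpha(\bar s+\bar\delta\bar t)+\delta(t+\alpha s)=(1+\nu)w .
\end{equation}

Suppose that $s\ne0$. We claim that $\delta=\bar\alpha$ and $\nu=1$. If $w\neq0$, this follows from~\eqref{eq:key}, since $(\bar\alpha+\delta)w^{r-1}$ is zero or a non-cube, while $1+\nu$ is zero or a cube. If $w=0$, then $t=\bar s$ and $\alpha=\bar\delta=\bar s/s$, and the claim follows again. So $\alpha\bar\alpha=1$ and $u^{q+r}=a$. This gives $B^{q+r}=u^{(q+1)(q+r)}=a^{q+1}$, contrary to $J\ne1$.

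Hence $s=0$, so $x,y\in\F_2$. Then $x+y=\delta(x+y)$ with $\delta\neq1$, so $x=y$.
\end{proof}

\subsection{Inequivalences within the family}

The following count sharpens the lower bound $\varphi(m)(2^{m/2}-2)/(2m)$ of~\cite[Corollary~5.2]{GK}, which is the term $i=m/2$ of the sum.

\begin{theorem}\label{thm:classes}
For $m\ge10$, the number of CCZ-equivalence classes in $\mathcal F_4$ is
\[
\frac{\varphi(m)}{2m}\sum_{i=1}^{m/2}\bigl(2^{\gcd(i,m/2)}-2\bigr).
\]
\end{theorem}

\begin{proof}
The exponents $k$ and $k+m/2$ are nonzero modulo $m$ and satisfy \eqref{eq:exp}. By Corollary~\ref{cor:apn}, Theorem~\ref{thm:main} applies. Case (ii) is excluded because $k$ is odd and $k+m/2$ is even. So $\pm k$ is an invariant. Raising the two components to the powers $q^{-1}$ and $r^{-1}$ and rescaling the second gives a member with exponent $-k$. It therefore suffices to count the classes for each of the $\varphi(m)/2$ admissible values $0<k<m/2$.

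Fix $k$. Up to rescaling the components, the following operations give equivalent members of the family:
\begin{center}
\begin{tabular}{lll}
operation & new $(B,a)$ & new $J$\\ \hline
squaring all coefficients & $(B^2,a^2)$ & $J^2$\\
$y\mapsto\lambda y$ & $(B\lambda^{q+1},a\lambda^{q+r})$ & $J$\\
$x\leftrightarrow y$ & $(B^{-1},a^{-1})$ & $J^{-1}$
\end{tabular}
\end{center}
These operations connect any two equivalent members. Indeed, by Theorem~\ref{thm:main} we may square the coefficients of one member repeatedly and then assume that $M=\left(\begin{smallmatrix}c_1&c_2\\c_3&c_4\end{smallmatrix}\right)$ is $K$-linear, $L$ is a diagonal matrix and $N=0$. Let $B'$ be the coefficient of the other member. The terms in $x^qy$ and $xy^q$ of the first component give
\[
c_1^qc_2=B'c_3^qc_4,\qquad c_1c_2^q=B'c_3c_4^q .
\]
If all $c_i$ were nonzero, division would give $c_1/c_2=c_3/c_4$, and $M$ would be singular. So $c_1c_2=c_3c_4=0$, and $M$ is diagonal or antidiagonal.

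Next, two members with the same $J$ are equivalent. Squaring $m/2$ times fixes $J$ and moves $B$ to the other class of non-cubes, so we may assume that $B'/B$ is a cube. A scaling of $y$ then achieves $B=B'$, and $J$ determines $a$. Every $J\in K_0\setminus\F_2$ occurs, since $a\mapsto a^{q+1}$ permutes $K_0^\times$.

The classes thus correspond to the orbits on $K_0\setminus\F_2$ of the group of the $m$ maps $J\mapsto J^{\pm2^i}$, $1\le i\le m/2$. The map $J\mapsto J^{2^i}$ has $2^{\gcd(i,m/2)}-2$ fixed points. The map $J\mapsto J^{-2^i}$ has none, because $m/2$ is odd and so $\gcd(2^i+1,Q-1)=1$. Burnside's lemma gives the formula.
\end{proof}

\begin{thebibliography}{99}

\bibitem{C} M.~Calderini, Removing the condition $3\nmid m$ from bivariate APN families, arXiv:2612.15617 (2026).

\bibitem{D} U.~Dempwolff, CCZ equivalence of power functions, \emph{Des. Codes Cryptogr.} \textbf{86} (2018), 665--692.

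\bibitem{G} F.~G\"olo\u{g}lu, Biprojective almost perfect nonlinear functions, \emph{IEEE Trans. Inform. Theory} \textbf{68} (2022), 4750--4760.

\bibitem{GKs} F.~G\"olo\u{g}lu and L.~K\"olsch, An exponential bound on the number of non-isotopic commutative semifields, \emph{Trans. Amer. Math. Soc.} \textbf{376} (2023), 1683--1716.

\bibitem{GK} F.~G\"olo\u{g}lu and L.~K\"olsch, Equivalences of biprojective almost perfect nonlinear functions, \emph{Comb. Theory} \textbf{5}(3) (2025), \#7; arXiv:2111.04197.

\bibitem{KZ1} C.~Kaspers and Y.~Zhou, A lower bound on the number of inequivalent APN functions, \emph{J. Combin. Theory Ser. A} \textbf{186} (2022); arXiv:2002.00673.

\bibitem{KZ2} C.~Kaspers and Y.~Zhou, The number of almost perfect nonlinear functions grows exponentially, \emph{J. Cryptology} \textbf{34}(1) (2021).

\bibitem{K} L.~K\"olsch, On a recent extension of a family of biprojective APN functions, arXiv:2402.11329 (2024).

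\bibitem{MLH} J.~Ma, Y.~Liu and Q.~Huang, CCZ-equivalence and enumeration of triprojective APN functions, arXiv:2608.11939 (2026).

\bibitem{W} E.~Witt, \"Uber die Kommutativit\"at endlicher Schiefk\"orper, \emph{Abh. Math. Sem. Univ. Hamburg} \textbf{8} (1931), 413.

\bibitem{Y1} S.~Yoshiara, Equivalences of quadratic APN functions, \emph{J. Algebraic Combin.} \textbf{35} (2012), 461--475.

\bibitem{Y2} S.~Yoshiara, Equivalences of power APN functions with power or quadratic APN functions, \emph{J. Algebraic Combin.} \textbf{44} (2016), 561--585.

\bibitem{Z} K.~Zsigmondy, Zur Theorie der Potenzreste, \emph{Monatsh. Math. Phys.} \textbf{3} (1892), 265--284.

\end{thebibliography}

\end{document}
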